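\documentclass[a4paper,11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\capm}{cap}

\title{Splitting a Set into Parts of Prescribed Diameter:\\ Two Sampling Techniques and a Tight Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the \emph{generalized Borsuk problem}. Given $0<b<1$, it asks for the least number $f(d,b)$ such that every set of diameter $1$ in $\IR^d$ can be split into $f(d,b)$ parts of diameter at most $b$. A ball needs at least $b^{-d}$ parts. For every fixed $b$, the known upper bounds were larger than this by a factor exponential in $d$. We prove three results.
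\begin{enumerate}
\item For all $b\le 1/2$ we have $f(d,b)=O(d^5\,b^{-d})$. This determines $f(d,b)$ up to a polynomial factor. In particular, every bounded set in $\IR^d$ splits into $O(d^5\,2^d)$ parts of half its diameter, where the previous bound was $(\sqrt6+o(1))^d$.
\item For $1/2\le b<1$ we have $f(d,b)=O\big(d^5(1+\frac1{4b^2})^d\big)$.
\item If the parts must be balls, then $O\big(d^3(\frac1{b^2}+\frac12)^{d/2}\big)$ of them suffice. This is an exponential improvement for every fixed $b<1$. We also show that exponentially more than $b^{-d}$ balls can be necessary.
\end{enumerate}
The proofs resemble a scheme used by Gusain, Rahul and Subramanian for the maximum range sum problem: sample points in space, bound the success probability of each input object by a volume argument, and finish with a union bound. Our first technique samples cells whose radii adapt to the set. The second cuts a cell by sampling a point on a sphere.
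\end{abstract}

\section{Introduction}

For $d\ge2$ and $0<b<1$, let $f(d,b)$ be the least integer such that every set of diameter at most $1$ in $\IR^d$ is a union of $f(d,b)$ sets of diameter at most $b$. Let $g(d,b)$ be the least number of closed balls of diameter $b$ that suffices to cover any such set. Clearly $f(d,b)\le g(d,b)$.

Borsuk~\cite{Bor33} asked whether $d+1$ parts of smaller diameter always suffice, and Kahn and Kalai~\cite{KK93} showed that they do not. The version in which the diameter of the parts is prescribed goes back to Lenz~\cite{Len56}; see also Gr\"unbaum~\cite{Gru63}. It also arises in geometric algorithms. The doubling dimension of $\IR^d$, defined through covers by sets of half the diameter as in~\cite{KL04}, is exactly $\log_2 f(d,1/2)$.

The natural candidate for the hardest set is the ball. By the isodiametric inequality, it needs at least $b^{-d}$ parts. Two upper bounds are known. Bourgain and Lindenstrauss~\cite{BL91} cover any set of diameter $1$ by $(\sqrt{3/2}+o(1))^d$ balls of diameter $1$, and each of these can be covered by $(1/b+o(1))^d$ balls of diameter $b$~\cite{Rog63}. Alternatively, one can start from an economical covering of the whole space~\cite{Rog57,RZ97}. Together, these give
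\begin{equation}\label{eq:old}
b^{-d}\;\le\; f(d,b)\;\le\; g(d,b)\;\le\;\left(\frac{\min\{\sqrt{3/2},\,1+b\}}{b}+o(1)\right)^{d}.
\end{equation}
In November 2026, Bikeev, Voronov and Raigorodskii~\cite{BVR26} still list the estimate derived from~\cite{BL91} as the strongest known for both quantities. The gap in~\eqref{eq:old} is exponential for every fixed $b$. To our knowledge, the growth rate of $f(d,b)$ was not known for any $b$.

Unless a subscript says otherwise, all implied constants in this paper are absolute.

\subsection{Parts of at most half the diameter}

Our main result closes the exponential gap for all $b\le1/2$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for all $d\ge2$ and $0<b\le1/2$,
\[
b^{-d}\;\le\; f(d,b)\;\le\; C\,d^5\,b^{-d}.
\]
\end{theorem}

So in this range the ball is the hardest set to split, up to a polynomial factor. It follows that the doubling dimension of $\IR^d$, in the sense above, is $d+O(\log d)$. The bound~\eqref{eq:old} gives only about $1.29\,d$.

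The theorem can also be read with the number $N$ of parts fixed. For every $N\ge Cd^5 2^d$, the best diameter that can be guaranteed with $N$ parts is $(1+O(\frac{\log d}{d}))\,N^{-1/d}$.

\subsection{Larger parts}

For $b>1/2$ we narrow the gap but do not close it.

\begin{theorem}\label{thm:large}
For all $d\ge 2$ and $1/2\le b<1$, we have $f(d,b)=O\big(d^5\,(1+\frac{1}{4b^2})^d\big)$.
\end{theorem}

The base exceeds the lower bound $1/b$ by $(1-\frac1{2b})^2$.

\subsection{Covering with balls}

Both upper bounds in~\eqref{eq:old} come from coverings by balls. The next theorem improves them for every $b<1$. It also shows that no covering by balls can prove Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:balls}
For all $d\ge2$ and $0<b<1$, we have $g(d,b)=O\big(d^3\,(\frac1{b^2}+\frac12)^{d/2}\big)$. For every fixed $b$, we have $g(d,b)=\Omega_b\big(d^{-2}\,(\frac1{b^2}+\frac1{4-b^2})^{d/2}\big)$.
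\end{theorem}

The table compares the bases of the exponential bounds.

\begin{center}
\begin{tabular}{c|cccc}
$b$ & lower bound on $f$ & previous upper bound & new bound on $f$ & new bound on $g$\\ \hline
$1/4$ & $4$ & $4.899$ & $4$ & $4.063$\\
$1/2$ & $2$ & $2.450$ & $2$ & $2.122$\\
$2/3$ & $1.5$ & $1.838$ & $1.563$ & $1.659$\\
$9/10$ & $1.111$ & $1.361$ & $1.309$ & $1.318$
\end{tabular}
\end{center}

Some authors require the parts to have diameter strictly less than $b$. Replacing $b$ by $(1-1/d)b$ shows that this changes our upper bounds only by a constant factor.

\subsection{The dual setting: finding a heavy part}

Let $P$ be a finite set of diameter $1$ with non-negative weights, and let $b\le1/2$. By Theorem~\ref{thm:main}, some subset of diameter at most $b$ carries an $\Omega(b^d/d^5)$ fraction of the weight. The \emph{maximum range sum} (MaxRS) problem asks instead for the heaviest \emph{ball} of diameter $b$. The example in Section~\ref{sec:lower} shows that the heaviest ball can be exponentially lighter.

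Our proofs do not look at weights. We construct one random subset of $P$, of diameter at most $b$, that contains each point with large probability. Independent copies of it then cover $P$.

\subsection{An overview of our techniques}

Our approach resembles the first technique of Gusain, Rahul and Subramanian~\cite{GRS25} for MaxRS. They sample points of $\IR^d$ rather than input objects. Space is divided into grid cells, and random points are drawn from a sphere around each cell. An estimate for a spherical cap bounds the probability that a sample point serves a given object. A union bound then handles all objects at once.

Their grids cost a factor exponential in $d$. This is harmless in constant dimension, but here that factor is the quantity we want to determine. We also use a sample on a sphere, a cap estimate and a union bound, but no grid. We do not use any of their lemmas as a black box.

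\emph{Technique 1} produces the cells. We grow a ball around a random center and stop just before the points inside become too spread out. Inside a set of diameter $1$, two spread-out subsets must have nearby means. Hence the centers that stop by a given radius form a set of small diameter, and so of small volume. For $b\le1/2$, this step costs a factor $(2b^2)^{-d/2}$, ignoring polynomials.

\emph{Technique 2} cuts a cell. We sample a point $v$ on a sphere. A point $x$ is kept if it lies further in direction $v$ than every point more than $b$ away from $x$. The chance of this is essentially the measure of a cap, whose angle depends on the product of a radius and a mean width. We define ``spread out'' so that this product is controlled. For $b\le1/2$, the step costs $2^{d/2}$, and the two costs multiply to $b^{-d}$.

Several ingredients are classical. Random coverings go back at least to Rogers~\cite{Rog57}. The rule in Technique~2 and its analysis through mean width are a version of Schramm's illumination argument~\cite{Sch88}. The mean that we attach to a spread-out set is a variant of the Steiner point. The computation in Section~\ref{sec:balls} is the one behind Jung's theorem. The lower bound in Theorem~\ref{thm:balls} adapts the deletion argument that Arman, Bondarenko and Prymak~\cite{ABP25} gave for $b=1$. Our contribution is the stopping rule with its sampling density, and the notion of spread that makes both steps tight at once.

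\subsection{Other related work}

Kalai~\cite{Kal15} surveys Borsuk's problem. He records a strong form of Borsuk's conjecture, which says that the ball is the hardest set to split into $d+1$ parts. That form is false by~\cite{KK93}. Theorem~\ref{thm:main} is an asymptotic version of it for exponentially many parts.

For the classical Borsuk number, the bound $(\sqrt{3/2}+o(1))^d$ is due to Schramm~\cite{Sch88} and to Bourgain and Lindenstrauss~\cite{BL91}. Two recent notes cited in~\cite{ABPR26} announce improvements of it. We have not seen those notes, and we claim no improvement for the classical number.

Prescribed diameters have been studied in low dimensions, for instance by Filimonov~\cite{Fil10} in the plane. Tolmachev~\cite{Tol26} recently showed that the ball is extremal for six parts in $\IR^3$. A common tool there is to split a universal cover. In high dimensions this needs $(\sqrt2/b-o(1))^d$ parts, by the volume bound of~\cite{ABPR25}.

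\section{Preliminaries}\label{sec:prelim}

We write $|x|$ for the Euclidean norm. Volume is normalized so that a ball of radius $r$ has volume $r^d$, and integrals over $\IR^d$ use this normalization. The letter $u$ always denotes a uniformly random unit vector. In polar coordinates around a point $x$,
\begin{equation}\label{eq:polar}
\int_{\IR^d}F(c)\dd c=\Exp_u\int_0^\infty F(x+ru)\;d\cdot r^{d-1}\dd r .
\end{equation}
The \emph{variance} of a random vector $y$ is $\Exp|y-\Exp y|^2$. We use three standard facts.

\begin{enumerate}
\item[(F1)] \emph{Isodiametric inequality}~\cite[Theorem 2.4]{EG}. A set of diameter at most $2r$ has outer volume at most $r^d$. This gives the lower bound in Theorem~\ref{thm:main}.
\item[(F2)] \emph{Caps}~\cite[Corollary 3.2]{BW03}. Let $\capm(\theta)$ be the fraction of the unit sphere of $\IR^d$ within angle $\theta$ of a fixed point. For $0<\theta<\pi/2$,
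\[
\frac{\sin^{d-1}\theta}{\sqrt{2\pi d}}\le\capm(\theta)\le\frac{\sin^{d-1}\theta}{\sqrt{2\pi(d-1)}\,\cos\theta}.
\]
\item[(F3)] \emph{Economical coverings}~\cite{Rog57,RZ97}. A compact convex set $K$ can be covered by $O(d\log d)\cdot\vol(K_r)/r^d$ balls of radius $r$, where $K_r$ is the $r$-neighborhood of $K$.
\end{enumerate}

We first pass to finite sets.

\begin{lemma}\label{lem:finite}
It suffices to prove the upper bounds of Theorems~\ref{thm:main}, \ref{thm:large} and~\ref{thm:balls} for finite sets $P$ of diameter at most $1$, under the assumptions
\begin{equation}\label{eq:assume}
d\ge10,\qquad \frac1{2d}\le b<1,\qquad |P|\le(1+2d^2)^d .
\end{equation}
\end{lemma}

\begin{proof}
Let $X$ have diameter at most $1$. Apply (F3) to its closed convex hull with $r=b/2$. By (F1), $O(d\log d)(1+b)^d\,b^{-d}$ balls of diameter $b$ cover $X$. If $d<10$ or $b\le1/d$, then $(1+b)^d=O(1)$. All three claimed bases are at least $1/b$, so these cases are done.

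Otherwise, put $\eps=b/(2d)$ and $b'=b-2\eps=(1-1/d)b\ge 1/(2d)$. Let $P$ be a maximal subset of $X$ with pairwise distances greater than $\eps$. The balls of radius $\eps/2$ around its points are disjoint, and their union has diameter at most $1+\eps$. By (F1), $|P|\le(1+1/\eps)^d\le(1+2d^2)^d$.

Cover $P$ by sets, or balls, of diameter at most $b'$. Their $\eps$-neighborhoods cover $X$ and have diameter at most $b$. It remains to compare the bounds at $b'$ and at $b$. Let $\beta(b)$ be either the base for $f$ (that is, $1/b$ for $b\le1/2$ and $1+\frac1{4b^2}$ for $b\ge 1/2$) or the base $(\frac1{b^2}+\frac12)^{1/2}$ for $g$. In both cases $b^2\beta(b)$ is non-decreasing. Hence $\beta(b')^d\le(1-1/d)^{-2d}\beta(b)^d=O(\beta(b)^d)$.
\end{proof}

We assume~\eqref{eq:assume} until the end of Section~\ref{sec:sphere}.

\begin{lemma}\label{lem:game}
Suppose that a random subset of $P$ contains each point of $P$ with probability at least $q>0$. Then $P$ is covered by $O(d\log d)/q$ of its possible outcomes.
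\end{lemma}

\begin{proof}
Draw $N=\lceil(1+\ln|P|)/q\rceil$ independent copies. Some point is missed with probability at most $|P|e^{-qN}<1$. By~\eqref{eq:assume}, $\ln|P|=O(d\log d)$.
\end{proof}

\section{Technique 1: Sampling cells of adaptive radius}\label{sec:cells}

The technique takes a family $\cH$ of forbidden subsets of $P$ and returns a random subset that is not forbidden. It applies when forbidden sets lie close together, in the following sense.

\begin{definition}\label{def:clustered}
Let $\gamma\ge0$. A family $\cH$ of non-empty subsets of $P$ is \emph{$\gamma$-clustered} if each $Y\in\cH$ supports a probability distribution, with mean $a_Y$ and variance $m_Y\ge b^2/5$, such that
\[
|a_Y-a_{Y'}|^2\le2\gamma\,(m_Y+m_{Y'})\qquad\text{for all }Y,Y'\in\cH .
\]
\end{definition}

\subsection{Algorithm}

Let $\cH$ be $\gamma$-clustered. If $\cH$ is empty, we return $P$. So assume it is not.

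\paragraph{Stopping radius.} For $c\in\IR^d$, define
\[
s(c)=\min_{Y\in\cH}\,\max_{y\in Y}|y-c|,\qquad S(c)=\{x\in P:\ |x-c|<s(c)\}.
\]
We call $S(c)$ the \emph{cell} of $c$. It does not belong to $\cH$, because all its points are closer to $c$ than $s(c)$. The function $s$ is $1$-Lipschitz. Since $P$ has diameter at most $1$,
\begin{equation}\label{eq:supper}
s(c)\le|c-x|+1\qquad\text{for all }x\in P .
\end{equation}

\paragraph{Sampling step.} Let $C_\sigma=\{c: s(c)\le\sigma\}$. Draw $c$ from $C_{d+1}$ with density proportional to $s(c)^{-d}$, and return $S(c)$. The analysis shows that the normalizing constant is finite and positive.

\subsection{Analysis}

We begin with the volume argument.

\begin{lemma}\label{lem:volume}
For every $\sigma>0$, we have $\vol(C_\sigma)\le(1+\gamma)^{d/2}\sigma^d$. If $\sigma<1/(5d)$, then $C_\sigma$ is empty.
\end{lemma}

\begin{proof}
Let $c\in C_\sigma$, and let $Y\in\cH$ lie within distance $\sigma$ of $c$. For $y$ drawn from the distribution on $Y$,
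\[
|c-a_Y|^2+m_Y=\Exp|y-c|^2\le\sigma^2 .
\]
In particular, $\sigma^2\ge b^2/5\ge1/(20d^2)$, which proves the second claim.

Take another point $c'\in C_\sigma$ with its set $Y'$, and put $\bar m=(m_Y+m_{Y'})/2$. The triangle inequality, the concavity of the square root and the Cauchy--Schwarz inequality give
\begin{align*}
|c-c'|&\le\sqrt{\sigma^2-m_Y}+\sqrt{\sigma^2-m_{Y'}}+2\sqrt{\gamma\bar m}\\
&\le2\left(\sqrt{\sigma^2-\bar m}+\sqrt\gamma\,\sqrt{\bar m}\right)\le2\sigma\sqrt{1+\gamma}.
\end{align*}
Now apply (F1).
\end{proof}

\begin{lemma}\label{lem:cell}
Each $x\in P$ lies in the random cell with probability $\Omega\big((1+\gamma)^{-d/2}/(d\log d)\big)$.
\end{lemma}

\begin{proof}
We first bound the normalizing constant. For $0<s\le d+1$ we have $s^{-d}=(d+1)^{-d}+\int_s^{d+1}d\cdot\sigma^{-d-1}\dd\sigma$. By Lemma~\ref{lem:volume},
\begin{align*}
\int_{C_{d+1}}s(c)^{-d}\dd c&=\frac{\vol(C_{d+1})}{(d+1)^d}+\int_{1/(5d)}^{d+1}\frac{d\cdot\vol(C_\sigma)}{\sigma^{d+1}}\dd\sigma\\
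&\le(1+\gamma)^{d/2}\big(1+d\ln(5d(d+1))\big).
\end{align*}

It remains to show that the centers $c$ with $x\in S(c)$ contribute at least $1/5$ to this integral. Fix a ray $x+ru$, $r\ge0$. The continuous function $s(x+ru)-r$ is positive at $r=0$. Let $r_1$ be its first zero in $(0,d]$, or let $r_1=d$ if there is none. For $(1-1/d)r_1<r<r_1$, we claim that
\[
r<s(x+ru)\le(1+1/d)\,r_1\le d+1 .
\]
The first inequality holds because $r$ comes before the first zero. If $r_1$ is a zero, the second follows from the Lipschitz bound $s(x+ru)\le r_1+(r_1-r)$. Otherwise $r_1=d$, and it follows from~\eqref{eq:supper}.

Thus all these points of the ray lie in $C_{d+1}$, and their cells contain $x$. They contribute at least
\[
\int_{(1-1/d)r_1}^{r_1}\frac{d\cdot r^{d-1}}{(1+1/d)^d\,r_1^d}\dd r=\frac{1-(1-1/d)^d}{(1+1/d)^d}\ge\frac{1-1/e}{e}>\frac15
\]
to the inner integral of~\eqref{eq:polar}. Averaging over $u$ completes the proof.
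\end{proof}

\subsection{Covering with balls}\label{sec:balls}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:balls}]
Let $\cH$ consist of the subsets of $P$ whose smallest enclosing ball has radius greater than $b/2$. The center of the smallest enclosing ball of $Y$ is a convex combination of the points of $Y$ on its boundary. Use the coefficients as the distribution on $Y$. Its variance is the squared radius, so $m_Y>b^2/4$.

For $Y,Y'\in\cH$, draw $y$ and $y'$ independently from their distributions. Then
\[
|a_Y-a_{Y'}|^2+m_Y+m_{Y'}=\Exp|y-y'|^2\le1\le\frac2{b^2}(m_Y+m_{Y'}).
\]
So $\cH$ is $\gamma$-clustered with $1+\gamma=\frac1{b^2}+\frac12$. No cell belongs to $\cH$, so every cell fits in a ball of diameter $b$. By Lemmas~\ref{lem:cell} and~\ref{lem:game}, $O(d^2\log^2d)\,(1+\gamma)^{d/2}$ cells cover $P$.
\end{proof}

\section{Technique 2: Sampling points on a sphere}\label{sec:sphere}

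We now let the cells grow larger and cut them afterwards. Throughout this section,
\[
t=\frac b{\sqrt2},\qquad \kappa=\max\{1,2b\}.
\]
In the setting of Theorem~\ref{thm:main}, $\kappa=1$.

\subsection{Spread sets and narrow sets}

For a non-empty $Y\subseteq P$ and $a\in\IR^d$, define
\[
\Phi_Y(a)=\Exp_u\,\max_{y\in Y}\big(|y-a|^2+2\kappa t\,\ip uy\big).
\]
Since $\Exp u=0$, translating $Y$ and $a$ together does not change this value. For the same reason,
\begin{equation}\label{eq:coercive}
\Phi_Y(a)\ge|y-a|^2\qquad\text{for all }y\in Y .
\end{equation}
So the continuous function $\Phi_Y$ attains its minimum.

\begin{definition}
The set $Y$ is \emph{spread} if $\min_a\Phi_Y(a)\ge3t^2$, and \emph{narrow} otherwise.
\end{definition}

For $\kappa=1$, the threshold $3t^2$ is the value attained by a full sphere of radius $t$.

\begin{lemma}\label{lem:spread}
The spread subsets of $P$ form a $\gamma$-clustered family, where
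\[
1+\gamma=\frac1{2b^2}\quad\text{if }b\le\tfrac12,\qquad\qquad 1+\gamma=1+\frac1{4b^2}\quad\text{if }b\ge\tfrac12 .
\]
\end{lemma}

\begin{proof}
Let $Y$ be spread, and let $a$ minimize $\Phi_Y$. Let $y(u)\in Y$ attain the maximum in the definition of $\Phi_Y(a)$. Two distinct points tie only when $u$ lies in a certain hyperplane, so $y(u)$ is unique for almost every $u$. For such $u$, the maximum is differentiable at $a$ with gradient $2(a-y(u))$. It is also Lipschitz near $a$, uniformly in $u$. By dominated convergence,
\[
0=\nabla\Phi_Y(a)=2\big(a-\Exp\,y(u)\big).
\]
We take the law of $y(u)$ as the distribution on $Y$. Its mean is $a$. Put
\[
m=\Exp|y(u)-a|^2,\qquad M=\Exp\ip u{y(u)}=\Exp\ip u{y(u)-a}.
\]
By the Cauchy--Schwarz inequality, and because $Y$ is spread,
\begin{equation}\label{eq:mM}
M^2\le m,\qquad m+2\kappa tM=\Phi_Y(a)\ge3t^2 .
\end{equation}

Let $Y'$ be any spread set, with $a'$, $y'(u)$, $m'$ and $M'$ defined in the same way. Put $\bar m=(m+m')/2$ and $\bar M=(M+M')/2$. Average~\eqref{eq:mM} over the two sets. Using $\bar M^2\le(M^2+M'^2)/2$ and $2\kappa t\bar M\le t^2+\kappa^2\bar M^2$, we get
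\begin{equation}\label{eq:avg}
\bar M^2\le\bar m,\qquad \bar m+\kappa^2\bar M^2\ge2t^2=b^2 .
\end{equation}
Taking $Y'=Y$ and using $\kappa\le2$ gives $m\ge b^2/5$, as Definition~\ref{def:clustered} requires.

To compare the means, we evaluate the two maps at opposite points of the sphere. Let
\[
F(u)=(y(u)-a)-(y'(-u)-a').
\]
Then $\Exp F=0$ and $\Exp\ip u{F(u)}=M+M'=2\bar M$. Since $|u|=1$, it follows that $\Exp|F|^2\ge4\bar M^2$. Both $y(u)$ and $y'(-u)$ lie in $P$, so
\[
1\ge\Exp|y(u)-y'(-u)|^2=|a-a'|^2+\Exp|F|^2\ge|a-a'|^2+4\bar M^2 .
\]
By~\eqref{eq:avg} we have $1\le(\bar m+\kappa^2\bar M^2)/b^2$. Therefore
\[
|a-a'|^2\le\frac{\bar m}{b^2}+\Big(\frac{\kappa^2}{b^2}-4\Big)\bar M^2\le\Big(\frac{1+\kappa^2}{b^2}-4\Big)\bar m ,
\]
where the last step uses $\kappa\ge2b$ and $\bar M^2\le\bar m$. The right-hand side equals $2\gamma(m+m')$ for $1+\gamma=(1+\kappa^2)/(4b^2)$. This is the stated value in both cases.
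\end{proof}

\subsection{Cutting a narrow set}

Let $Y$ be narrow. Move the origin to a minimizer of $\Phi_Y$, so that $\Phi_Y(0)<3t^2$. By~\eqref{eq:coercive}, every $y\in Y$ satisfies $|y|^2<3b^2/2$.

\paragraph{Algorithm.} Divide $Y$ into the \emph{core} $\{y\in Y:|y|\le b/2\}$ and the \emph{shells}
\[
\{y\in Y:\ R_j^2<|y|^2\le R_j^2+b^2/d\},\qquad R_j^2=b^2/4+jb^2/d,\quad j=0,1,2,\dots
\]
At most $2d$ of these groups are non-empty. Choose a non-empty group uniformly at random. If it is the core, return it. If it is a shell $Z$, sample $v$ uniformly from the unit sphere and return
\[
T(v)=\big\{x\in Z:\ \ip vx>\ip vy\ \text{ for all }y\in Z\text{ with }|x-y|>b\big\}.
\]

\paragraph{Analysis.} The output has diameter at most $b$. For the core this is clear. If $x,y\in T(v)$ had $|x-y|>b$, then each of $\ip vx$ and $\ip vy$ would exceed the other.

The next lemma says that a shell cannot have both a large radius and a large mean width.

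\begin{lemma}\label{lem:width}
Let $Z$ be a non-empty shell with inner radius $R$, and let $L=\Exp_u\max_{y\in Z}\ip uy$. Then $L\le b^2/(2\kappa R)$.
\end{lemma}

\begin{proof}
We have $L\ge0$ because $\Exp u=0$. Restricting the maximum in $\Phi_Y(0)$ to $Z$ gives $R^2+2\kappa tL\le3t^2$. The AM--GM inequality for the three numbers $R^2$, $\kappa tL$ and $\kappa tL$ gives $R^2(\kappa tL)^2\le t^6$. Hence $\kappa RL\le t^2=b^2/2$.
\end{proof}

\begin{lemma}\label{lem:cap}
Each $x\in Y$ lies in the output with probability $\Omega\big(d^{-5/2}(1+\kappa^{-2})^{-d/2}\big)$.
\end{lemma}

\begin{proof}
The group of $x$ is chosen with probability at least $1/(2d)$. This settles the case of the core. Suppose that $x$ lies in a shell $Z$ with inner radius $R$, and that $Z$ is chosen. Write
\[
v=\cos\theta\,\frac x{|x|}+\sin\theta\;w,\qquad 0\le\theta\le\pi .
\]
Here $w$ is a uniformly random unit vector orthogonal to $x$, and it is independent of $\theta$.

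We first control $w$. Let $h(z)=\max_{y\in Z}\ip z{y-x}$. This function is convex and positively homogeneous. It is non-negative because $x\in Z$, and $\Exp\,h(v)=L$. We have $\Exp[v\mid w]=(\Exp\sin\theta)\,w$ and $\Exp\sin\theta\ge\Exp\sin^2\theta=1-1/d$. So Jensen's inequality gives $(1-1/d)\,\Exp\,h(w)\le L$. By Lemma~\ref{lem:width} and Markov's inequality, the event
\begin{equation}\label{eq:goodw}
h(w)\le\frac{1+1/d}{1-1/d}\cdot\frac{b^2}{2\kappa R}
\end{equation}
has probability at least $1/(d+1)$.

Now let $y\in Z$ satisfy $|x-y|>b$. Since $x$ and $y$ lie in the same shell,
\[
\ip x{x-y}=\tfrac12\big(|x-y|^2+|x|^2-|y|^2\big)>(1-1/d)\,\frac{b^2}2 .
\]
Since $R\ge b/2$, we also have $|x|^2\le(1+4/d)R^2$, and so $|x|\le(1+2/d)R$. If~\eqref{eq:goodw} holds and $\theta<\pi/2$, then
\begin{align*}
\ip v{x-y}&\ge\cos\theta\,\frac{\ip x{x-y}}{|x|}-\sin\theta\;h(w)\\
&>\frac{b^2}{2R}\left(\frac{1-1/d}{1+2/d}\,\cos\theta-\frac{1+1/d}{1-1/d}\cdot\frac{\sin\theta}{\kappa}\right).
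\end{align*}
Put $\lambda=1-5/d$ and $\theta_0=\arctan(\lambda\kappa)$. We have
\[
\frac{(1-1/d)^2}{(1+1/d)(1+2/d)}\ge(1-1/d)^3(1-2/d)\ge\lambda ,
\]
so the bracket above is non-negative whenever $\theta\le\theta_0$. Thus~\eqref{eq:goodw} and $\theta\le\theta_0$ together imply $x\in T(v)$.

The event $\theta\le\theta_0$ says that $v$ lies in a cap. Its angle satisfies
\[
\sin\theta_0=\frac{\lambda\kappa}{\sqrt{1+\lambda^2\kappa^2}}\ge\lambda\,(1+\kappa^{-2})^{-1/2},
\]
and $\lambda^d\ge2^{-10}$ for $d\ge10$. By independence and (F2),
\[
\Pr[x\in T(v)]\ge\frac{\capm(\theta_0)}{d+1}\ge\frac{2^{-10}\,(1+\kappa^{-2})^{-d/2}}{(d+1)\sqrt{2\pi d}} .
\]
Multiplying by $1/(2d)$ proves the lemma.
\end{proof}

\subsection{The final algorithm}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:large}]
The lower bound was noted in (F1). For the upper bounds, run Technique~1 with $\cH$ the family of spread subsets of $P$. The resulting cell is empty or narrow. If it is narrow, cut it with Technique~2. This produces a random subset of $P$ of diameter at most $b$.

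By Lemmas~\ref{lem:spread}, \ref{lem:cell} and~\ref{lem:cap}, each point of $P$ lies in this subset with probability
\[
\Omega\left(\frac{\beta^{-d}}{d^{7/2}\log d}\right),\qquad\text{where }\beta^2=(1+\gamma)(1+\kappa^{-2}).
\]
If $b\le1/2$, then $\beta^2=\frac1{2b^2}\cdot2$, so $\beta=1/b$. If $b\ge1/2$, then both factors equal $1+\frac1{4b^2}$, and so does $\beta$.

By Lemma~\ref{lem:game}, the set $P$ is covered by $O(d^{9/2}\log^2d)\,\beta^d=O(d^5\beta^d)$ sets of diameter at most $b$. Lemma~\ref{lem:finite} extends this to all sets of diameter at most $1$.
\end{proof}

\section{Lower bound for covering with balls}\label{sec:lower}

Following~\cite{ABP25}, we take random points on a sphere of diameter greater than $1$ and delete the pairs that are too far apart.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:balls}]
Fix $b$. We may assume $d\ge10$. Define $\alpha\in(0,\pi/3)$ by $\sin(\alpha/2)=b/2$. Then
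\[
\frac1{\sin^2\alpha}=\frac1{b^2(1-b^2/4)}=\frac1{b^2}+\frac1{4-b^2}.
\]
Let $\Sigma$ be the sphere of radius $r=1/(2\cos(\alpha/2))$ centered at the origin. Note that $2r\sin\alpha=b$. The angle $\alpha$ plays two roles.
\begin{itemize}
\item Points $x,y\in\Sigma$ satisfy $|x-y|>1$ exactly when the angle between $y$ and $-x$ is less than $\alpha$.
\item A ball of diameter at most $b$ that meets $\Sigma$ does so in a cap of diameter at most $2r\sin\alpha<2r$. The angular radius of this cap is therefore at most $\alpha$.
\end{itemize}

Let $p=\capm(\alpha)$ and $N=\lfloor\sin^{1-d}\alpha\rfloor$. Since $\cos\alpha>1/2$, (F2) gives $Np\le1/2$. Draw $N$ independent uniform points from $\Sigma$. The expected number of pairs at distance greater than $1$ is at most $N^2p/2\le N/4$. So with probability at least $1/2$, there are at most $N/2$ such pairs.

Put $K=\lceil(d+1)\log_2N\rceil+2=O_b(d^2)$. Fix $d+1$ indices, not necessarily distinct, and condition on the corresponding points. Suppose their smallest enclosing ball has diameter at most $b$. Then it contains $K$ or more of the other points with probability at most $\binom NKp^K\le2^{-K}$. By a union bound over the $N^{d+1}$ choices of indices, with probability at least $3/4$ this happens for no choice. The smallest enclosing ball of a finite set is determined by at most $d+1$ of its points. So in that case every ball of diameter $b$ contains at most $K+d$ sample points.

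Take an outcome in which both good events occur. Delete one point from each pair at distance greater than $1$. At least $N/2$ points remain, and they form a set of diameter at most $1$. Covering it takes at least $N/(2(K+d))=\Omega_b(d^{-2}\sin^{-d}\alpha)$ balls of diameter $b$.
\end{proof}

\section{Future work}

\begin{itemize}
\item For which $b>1/2$ is $f(d,b)=(1/b+o(1))^d$? Our proof of Theorem~\ref{thm:main} needs $b\le1/2$ only at the end of Lemma~\ref{lem:spread}, where the coefficient $1/b^2-4$ must be non-negative.
\item What is the growth rate of $g(d,b)$? By Theorem~\ref{thm:balls}, the square of the base exceeds $1/b^2$ by an amount between $\frac1{4-b^2}$ and $\frac12$.
\item We have not optimized the factor $d^5$. Is the ball exactly the hardest set to split once the number of parts is large enough in terms of $d$?
\end{itemize}

\end{document}
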